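\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed,color}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.92}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\begin{center}
{\Large\bf Strong isomonodromy along a coalescence stratum:\\[3pt] a short proof by characteristics}
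\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{small}
\noindent{\bf Abstract:} We give a short proof of Guzzetti's characterization of the strong isomonodromy deformations of $dY/dz=(\Lambda+A/z)Y$, where $\Lambda$ is diagonal with eigenvalues of fixed multiplicities and $A$ is arbitrary. From asymptotic theory we use only the existence of the solutions that define the monodromy data of a single system. Their dependence on the parameters is controlled by Gronwall's inequality along the curves $z(\lambda_a-\lambda_b)=\mathrm{const}$. The argument is insensitive to resonances, so the deformation equations imply strong isomonodromy without the original non-resonance hypothesis. One clause of the original statement, that the diagonal blocks of $A$ are always constant, is false. We give a counterexample and the exact condition under which it holds.
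\end{small}

\tableofcontents

\vskip 0.6cm
\noindent{\bf Notation.} A partition $n=p_1+\dots+p_s$ is fixed. The blocks of an $n\times n$ matrix $X$ are $X_{[a,b]}$, of size $p_a\times p_b$. Its block-diagonal part is $X^{\bd}$, and $\|X\|$ is the largest modulus of its entries. We write $\partial_j=\partial/\partial\lambda_j$, and $\cR$ for the universal covering of $\CC\setminus\{0\}$.

\section{Introduction}

In \cite{G}, Guzzetti extended the isomonodromy theory of Jimbo, Miwa and Ueno \cite{JMU} to the system
\begin{equation}\label{sys}
\frac{dY}{dz}=\Bigl(\Lambda+\frac{A(\lambda)}{z}\Bigr)Y,\qquad \Lambda=\lambda_1I_{p_1}\oplus\dots\oplus\lambda_sI_{p_s},
\end{equation}
where $\lambda=(\lambda_1,\dots,\lambda_s)$ ranges over a polydisc $\DD\subset\CC^s$. The multiplicities do not change, so $\Lambda$ stays in one stratum of the coalescence locus. The aim of this paper is a simpler proof of his main results, Theorems 6.1 and 6.2 (we use the numbering of the arXiv version). The setting is the same.

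\vskip 0.2cm
\noindent{\bf Assumption 1.}
\begin{itemize}
\item {\it There are $\tau\in\mathbb R$ and $0<\varepsilon<\pi/2$ such that $\Re\bigl((\lambda_a-\lambda_b)e^{i\theta}\bigr)\neq0$ whenever $a\ne b$, $\lambda\in\DD$ and $|\theta-\tau|<\varepsilon$.}\footnote{That is, the Stokes rays avoid the directions near $\tau+k\pi$. If this is assumed only for $\theta=\tau$, an $\varepsilon$ exists on every compact subset of $\DD$, which is all that the proofs use.}
\item {\it The matrix $A$ is a holomorphic function on $\DD$.}
\end{itemize}

Strong isomonodromy means that the exponents at $0$ and $\infty$, the Stokes matrices and the central connection matrix are all constant (Definition \ref{def}).

In \cite{JMU}, both $\Lambda$ and $A$ are generic. Repeated eigenvalues of $\Lambda$ are allowed in \cite{BM} if the blocks $A_{[a,a]}$ are generic, and in \cite{BTL} if they vanish. The case of arbitrary $A$ and simple eigenvalues is treated in \cite{CDG,G18}, where the eigenvalues may also merge under vanishing conditions on $A$. Sabbah's short proof \cite{SabShort} concerns the Stokes matrices in that merging situation, which is a different question from ours. Reyes \cite{Reyes} proves strong isomonodromy for the systems \eqref{sys} that arise on the caustic of a Dubrovin--Frobenius manifold. As in \cite{G}, he uses Sibuya's theory of asymptotic solutions depending on parameters \cite{Sib}.

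\subsubsection*{Results}

Let $E_j=\partial_j\Lambda$, and let $\omega_j$ have zero diagonal blocks and off-diagonal blocks
$\frac{\delta_{aj}-\delta_{bj}}{\lambda_a-\lambda_b}A_{[a,b]}$.
Given holomorphic block-diagonal matrices $\cD_j(\lambda)$, consider the Pfaffian system
\begin{equation}\label{pf}
dY=\Bigl[\Bigl(\Lambda+\frac Az\Bigr)dz+\sum_{j=1}^s(zE_j+\tw_j)\,d\lambda_j\Bigr]Y,\qquad \tw_j=\omega_j+\cD_j,
\end{equation}
and the deformation equations (see \cite{JMMS,Boalch})
\begin{equation}\label{de}
\partial_jA=[\tw_j,A],\qquad j=1,\dots,s.
\end{equation}

Theorem \ref{main}, which corresponds to \cite[Theorem 6.1]{G}, says that \eqref{sys} is strongly isomonodromic exactly when its Levelt solution and its canonical solutions satisfy \eqref{pf} with $\cD_j=\partial_j\T\cdot\T^{-1}$. Here $\T$ is the leading term of the canonical solutions, and it brings $A^{\bd}$ to a Jordan form $J$. In that case \eqref{de} holds and $J$ is constant.

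Theorem \ref{conv}, which contains \cite[Theorem 6.2]{G}, is the converse: if $\sum_j\cD_jd\lambda_j$ is flat, then \eqref{de} is integrable and implies strong isomonodromy. In \cite{G} this implication is proved when the blocks $A_{[a,a]}$ are non-resonant. Here no such condition is needed.

\begin{remark}[{\bf A correction}]\label{corr}
Part II of \cite[Theorem 6.1]{G} also asserts that $A^{\bd}$ itself is constant in every strong isomonodromy deformation. Section \ref{example} shows that this is false. It is true precisely when $[\T^{-1}d\T,J]=0$, and this can always be arranged by a block-diagonal gauge transformation. Every other assertion of the two theorems is proved below.
\end{remark}

\subsubsection*{Some further remarks}

The main point is to show that \eqref{pf} preserves the asymptotics at $z=\infty$. After the singular factors are removed from $Y$, the remaining matrix $H$ satisfies
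\[
z\partial_zH=z[\Lambda,H]+\cdots,\qquad \partial_jH=z[E_j,H]+\cdots,
\]
where the dots are linear in $H$, with coefficients bounded at infinity. In each block the two unbounded terms are proportional, so they can be eliminated. What is left is a transport equation with bounded coefficients, and Gronwall's inequality applies to it.

As a result we need no asymptotic theorem with parameters. We also do without the theory of logarithmic Pfaffian systems \cite{YT}, and without the refined Levelt form and the comparison of logarithmic terms in Sections 5, 6 and the Appendix of \cite{G}. The long integrability computation behind \cite[Lemma 6.2]{G} is replaced by the Jacobi identity.

Several ingredients are borrowed. The use of Liouville's theorem in Theorem \ref{main} is that of \cite{JMU,G}, and the Baire argument accompanying it is Osgood's \cite{Osg}. Identities \eqref{bdzero} and \eqref{comm}, and point 3 of Theorem \ref{conv} with its proof, are as in \cite{G}. Lemma \ref{uniq} is standard \cite{CDG}. A factorization like \eqref{Phi} is used at $z=0$ in \cite{G18}, where it is taken from \cite{YT}. The estimate on a cone is the classical one for first order hyperbolic systems \cite[Chapter V]{CH}; we do not know of an earlier use of it for the present purpose. Finally, the constancy of Stokes data in integrable deformations is a general principle \cite{Mal,SabBook}, usually proved by formal decomposition and sectorial existence theorems with parameters. The resonant case of Theorem \ref{conv} is in line with that principle, and our contribution is the elementary proof.

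\section{Preliminaries}

Let $\sigma_j$ be the linear operator on matrices that multiplies the block $[a,b]$ by
\[
c^{j}_{ab}=\frac{\delta_{aj}-\delta_{bj}}{\lambda_a-\lambda_b}\quad(a\neq b),\qquad c^{j}_{aa}=0 .
\]
Thus $\omega_j=\sigma_jA$. The operators $[\Lambda,\cdot\,]$ and $[E_j,\cdot\,]$ multiply the same block by $\lambda_a-\lambda_b$ and by $\delta_{aj}-\delta_{bj}$. Hence
\begin{equation}\label{key}
\sigma_j[\Lambda,X]=[\Lambda,\sigma_jX]=[E_j,X],\qquad [E_i,\sigma_jX]=[E_j,\sigma_iX].
\end{equation}
The blocks $[a,a]$ of $[\omega_j,A]$ and of $[\omega_i,\omega_j]$ are sums over $b$ of $A_{[a,b]}A_{[b,a]}$, with coefficients $c^j_{ab}-c^j_{ba}$ and $c^i_{ab}c^j_{ba}-c^j_{ab}c^i_{ba}$ respectively. Since $c^j_{ab}=c^j_{ba}$,
\begin{equation}\label{bdzero}
[\omega_j,A]^{\bd}=[\omega_i,\omega_j]^{\bd}=0.
\end{equation}
Block-diagonal matrices commute with $\Lambda$ and the $E_j$, so \eqref{key} gives
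\begin{equation}\label{comm}
[\Lambda,\tw_j]=[E_j,A],\qquad [E_i,\tw_j]=[E_j,\tw_i].
\end{equation}
Only block-diagonal matrices commute with $\Lambda$, so the first identity characterizes the matrices of the form $\omega_j+\cD_j$. In view of \eqref{comm}, equating mixed derivatives shows that \eqref{pf} is integrable if and only if
\begin{equation}\label{int}
\partial_jA=[\tw_j,A],\qquad \partial_i\tw_j-\partial_j\tw_i=[\tw_i,\tw_j]\qquad\text{for all } i,j.
\end{equation}

Suppose this holds, and fix $\lambda^0\in\DD$. By Frobenius' theorem, a fundamental solution of \eqref{sys} at $\lambda^0$ extends uniquely to a holomorphic fundamental solution of \eqref{pf} on the simply connected manifold $\cR\times\DD$. The extension is
\begin{equation}\label{Phi}
Y(z,\lambda)=\Phi(z,\lambda)\,Y(z,\lambda^0),\qquad\text{where}\quad \partial_j\Phi=(zE_j+\tw_j)\Phi,\quad \Phi(z,\lambda^0)=I.
\end{equation}
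The equations for $\Phi$ are linear and entire in the parameter $z$. Therefore $\Phi$ is holomorphic and invertible on $\CC\times\DD$, including $z=0$.

\subsubsection*{Exponents and Levelt form}

Let $J$ be a Jordan matrix with diagonal entries $\mu_1,\dots,\mu_n$. By {\it exponents} for $J$ we mean matrices
\[
D=\diag\bigl(\lfloor\Re\mu_1\rfloor,\dots,\lfloor\Re\mu_n\rfloor\bigr),\qquad L=J-D+R .
\]
At $z=0$ we allow $R_{ik}\ne0$ only when $\mu_i-\mu_k$ is a positive integer. At $z=\infty$ we allow it only when $\mu_k-\mu_i$ is a positive integer, and $J$, $R$ are block-diagonal. Since $J$ commutes with $D$, and $R$ is strictly triangular when the indices are ordered by the entries of $D$, we have two properties.
\begin{itemize}
\item[(E1)] $L$ has the same diagonal and the same eigenvalues as $J-D$. Its spectrum therefore lies in the strip $0\le\Re\mu<1$, so $L$ is determined by $e^{2\pi iL}$.
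\item[(E2)] $D+z^DLz^{-D}$ is a polynomial with constant term $J$, in $z$ for exponents at $0$ and in $1/z$ for exponents at $\infty$.
\end{itemize}

For fixed $\lambda$, a solution of \eqref{sys} is in {\it Levelt form} if
\[
Y^{(0)}=H^{(0)}(z)\,z^{D^{(0)}}z^{L^{(0)}},
\]
where $H^{(0)}$ is entire and invertible, and $D^{(0)},L^{(0)}$ are exponents at $0$ for a Jordan matrix $J^{(0)}$. Substituting in \eqref{sys} and using (E2), we see that $G^{(0)}=H^{(0)}(0)$ satisfies $AG^{(0)}=G^{(0)}J^{(0)}$. Solutions in Levelt form always exist \cite{Wasow}.

\section{Canonical solutions at $z=\infty$}

Throughout this section $\lambda$ is fixed. Let $\T$ be invertible and block-diagonal, with $J=\T^{-1}A^{\bd}\T$ in Jordan form, and let $D,L$ be exponents at $\infty$ for $J$. They commute with $\Lambda$, so $Y=Hz^Dz^Le^{\Lambda z}$ solves \eqref{sys} if and only if
\begin{equation}\label{Hz}
z\partial_zH=z[\Lambda,H]+AH-HB,\qquad B(z):=D+z^DLz^{-D}.
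\end{equation}
A {\it formal solution with leading term $\T$} consists of such exponents and a formal series $\widehat H=\sum_{k\ge0}H_kz^{-k}$, with $H_0=\T$, that solves \eqref{Hz}. For $\nu\in\mathbb Z$, consider in $\cR$ the closed half-plane and the open sector
\[
\Pi_\nu:\ (\nu-1)\pi\le\arg z-\tau\le\nu\pi,\qquad
\cS_\nu:\ (\nu-1)\pi-\varepsilon<\arg z-\tau<\nu\pi+\varepsilon .
\]
Asymptotic expansions are understood to be uniform on closed subsectors.

The definition of the Stokes matrices rests on the following classical existence theorem for a single system (see \cite{Wasow,BJL}, and \cite[Sections 4 and 6]{CDG} for this form of it).

\begin{quote}\it
For every $\T$ as above there is a formal solution with leading term $\T$. For every formal solution and every $\nu$, system \eqref{sys} has a fundamental solution
\[
Y_\nu=H^{[\nu]}(z)\,z^Dz^Le^{\Lambda z},\qquad H^{[\nu]}\sim\widehat H\quad\text{as } z\to\infty\text{ in }\cS_\nu .
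\]
\end{quote}

The $Y_\nu$ are the {\it canonical solutions}. One says that $A$ has a {\it partial resonance} if two eigenvalues of the same block $A_{[a,a]}$ differ by a non-zero integer.

\begin{lemma}\label{uniq}
a) If $Y=Hz^Dz^Le^{\Lambda z}$ solves \eqref{sys} and $H\sim\widehat H$ in $\Pi_\nu$, then $Y=Y_\nu$. In particular, $Y_2(ze^{2\pi i})=Y_0(z)e^{2\pi iL}$.

b) Without partial resonances, $\T$ determines the formal solution, and hence every $Y_\nu$.
\end{lemma}

\begin{proof}
a) Write $Y=Y_\nu(I+K)$ with $K$ constant. The matrix $(H^{[\nu]})^{-1}H-I$ decays faster than any power of $z$ in $\Pi_\nu$, while $z^{\pm D}$ and $z^{\pm L}$ grow at most polynomially. Hence $e^{\Lambda z}Ke^{-\Lambda z}\to0$ in $\Pi_\nu$. For each pair $a,b$ we have $|e^{(\lambda_a-\lambda_b)z}|\ge1$ on one of the two boundary rays, so $K_{[a,b]}=0$. For the last claim, take $\nu=0$ and $Y=Y_2(ze^{2\pi i})e^{-2\pi iL}$.

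b) Here $R=0$, so the exponents are determined and $B=J$. Suppose that the difference of two series $\widehat H$ begins with $\T Xz^{-k}$, where $X\ne0$ and $k\geq1$. The difference solves \eqref{Hz}. The coefficient of $z^{1-k}$ shows that $X$ is block-diagonal. The block-diagonal part of the coefficient of $z^{-k}$ then gives $[J,X]=-kX$, which forces a partial resonance.
\end{proof}

\section{Strong Isomonodromy Deformations}

A {\it frame} at $\lambda$ is a choice of a Levelt solution $Y^{(0)}$ and of a formal solution, together with its canonical solutions $Y_\nu$. The {\it essential monodromy data} of the frame are
\[
D^{(0)},\quad L^{(0)},\quad D,\quad L,\quad \mathbb S_\nu=Y_\nu^{-1}Y_{\nu+1},\quad C_0=(Y^{(0)})^{-1}Y_0 .
\]

\begin{definition}\label{def}
Let a frame be chosen at each $\lambda\in\DD$, with holomorphic leading term $\T(\lambda)$. System \eqref{sys} is {\bf strongly isomonodromic} for these frames if $Y^{(0)}$ is holomorphic on $\cR\times\DD$ and the essential monodromy data do not depend on $\lambda$. When no frames are specified, we mean that such a choice exists.
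\end{definition}

This is Definition 6.1 of \cite{G}. Holomorphy of $\T$ is Assumption 3 there. Assumption 2 there, the holomorphy of $G^{(0)}$, is automatic, as the next proof shows.

\begin{shaded}
\begin{theorem}\label{main}
Let a frame be chosen at each $\lambda\in\DD$, with holomorphic leading term $\T(\lambda)$, and put $\tw_j=\omega_j+\partial_j\T\cdot\T^{-1}$.

\vskip 0.2cm
\noindent{\bf Part I.} System \eqref{sys} is strongly isomonodromic for these frames if and only if $Y^{(0)}$ and all the $Y_\nu$ solve \eqref{pf}, which is then integrable. In that case the gauge transformation $Y\mapsto\T^{-1}Y$ gives a strongly isomonodromic system with the same data, for which $\T=I$ and $\tw_j=\omega_j$.

\vskip 0.2cm
\noindent{\bf Part II.} If \eqref{sys} is strongly isomonodromic for these frames, then \eqref{de} holds and the Jordan form $J=\T^{-1}A^{\bd}\T$ is constant. The matrix $A^{\bd}$ is constant if and only if $[\T^{-1}d\T,J]=0$. In particular, it is constant when $\T$ is.
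\end{theorem}
\end{shaded}

\begin{proof}
Assume strong isomonodromy. Each $Y_\nu$ is $Y^{(0)}$ times a constant matrix. So $Y_\nu$ and $H^{[\nu]}$ are holomorphic on $\cR\times\DD$, and
\begin{equation}\label{Psi}
\Psi_j:=\partial_jY^{(0)}\,(Y^{(0)})^{-1}
=\partial_jH^{(0)}\,(H^{(0)})^{-1}
=\bigl(\partial_jH^{[\nu]}+zH^{[\nu]}E_j\bigr)(H^{[\nu]})^{-1}.
\end{equation}
We must show that $\Psi_j=zE_j+\tw_j$.

\vskip 0.2cm
\noindent{\it At $z=0$.} The matrix $H^{(0)}$ is entire in $z$, and holomorphic in $(z,\lambda)$ for $z\ne0$. By Cauchy's formula in $z$, it is holomorphic on $\CC\times\DD$. Hence so is $\Psi_j$.

\vskip 0.2cm
\noindent{\it At $z=\infty$.} For each $\lambda$, write $H^{[\nu]}=(I+F/z+O(z^{-2}))\T$. The constant term of \eqref{Hz} gives $[F,\Lambda]=A-A^{\bd}$. Applying $\sigma_j$, we get $[F,E_j]=\omega_j$, and so
\begin{equation}\label{as1}
zH^{[\nu]}E_j(H^{[\nu]})^{-1}=zE_j+\omega_j+O(1/z)\qquad\text{in }\Pi_\nu .
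\end{equation}
Next, $\DD$ is the union over $M\in\mathbb N$ of the relatively closed sets
\[
\bigl\{\lambda:\ \|z(H^{[\nu]}-\T)\|\le M\ \text{ for all } z\in\Pi_\nu,\ |z|\ge1,\ \nu=0,1\bigr\}.
\]
By Baire's theorem, one of them contains an open ball. At each point of that ball, Cauchy's estimate in $\lambda_j$ gives
\begin{equation}\label{as2}
\partial_jH^{[\nu]}=\partial_j\T+O(1/z)\qquad\text{in }\Pi_\nu,\quad\nu=0,1 .
\end{equation}
The half-planes $\Pi_0$ and $\Pi_1$ cover all directions. By \eqref{Psi}--\eqref{as2}, for $\lambda$ in the ball the entire function $\Psi_j-zE_j-\tw_j$ tends to $0$ at infinity. It vanishes by Liouville's theorem, and then it vanishes for all $\lambda\in\DD$ by analytic continuation. Thus $Y^{(0)}$ and the $Y_\nu$ solve \eqref{pf}.

\vskip 0.2cm
$\bullet$ Conversely, let $Y^{(0)}$ and all the $Y_\nu$ solve \eqref{pf}. Then they are holomorphic, and \eqref{pf} is integrable because it has a fundamental solution. Two fundamental solutions of \eqref{pf} differ by a constant right factor, and $z\mapsto ze^{2\pi i}$ takes solutions to solutions. Hence $C_0$, the $\mathbb S_\nu$ and
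\[
e^{2\pi iL^{(0)}}=Y^{(0)}(z)^{-1}Y^{(0)}(ze^{2\pi i}),\qquad e^{2\pi iL}=Y_0(z)^{-1}Y_2(ze^{2\pi i})
\]
are constant. By (E1), so are $L^{(0)}$ and $L$. The integer matrix $D$ is the diagonal part of the continuous matrix $\T^{-1}A^{\bd}\T-L$, so it is constant. Finally, \eqref{Phi} gives
\[
z^{D^{(0)}(\lambda)-D^{(0)}(\lambda^0)}=H^{(0)}(z,\lambda)^{-1}\,\Phi(z,\lambda)\,H^{(0)}(z,\lambda^0).
\]
The right side is holomorphic and invertible at $z=0$, so $D^{(0)}$ is constant.

The map $Y\mapsto\T^{-1}Y$ preserves $\Lambda$ and replaces $A$ by $\T^{-1}A\T$. It takes each frame to a frame with leading term $I$ and the same data. This completes Part I.

\vskip 0.2cm
$\bullet$ Part II. Equations \eqref{de} are among the integrability conditions \eqref{int}. By (E2), $J$ is determined by $D$ and $L$, so it is constant. Therefore
\[
dA^{\bd}=d(\T J\T^{-1})=\T\,[\T^{-1}d\T,J]\,\T^{-1}.\qedhere
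\]
\end{proof}

We turn to the sufficiency of the deformation equations.

\begin{shaded}
\begin{theorem}\label{conv}
Let $\tw_j=\omega_j+\cD_j$, where the $\cD_j(\lambda)$ are holomorphic, block-diagonal and satisfy
\begin{equation}\label{flat}
\partial_i\cD_j-\partial_j\cD_i=[\cD_i,\cD_j].
\end{equation}
\begin{itemize}
\item[1.] The non-linear system \eqref{de}, in the unknown $A$, is Frobenius integrable.
\end{itemize}
Let $A$ be a holomorphic solution of \eqref{de} on $\DD$, and let $\lambda^0\in\DD$. Then:
\begin{itemize}
\item[2.] System \eqref{pf} is integrable. Every Levelt solution at $\lambda^0$ extends to a solution of \eqref{pf} that is in Levelt form, with the same exponents, at every $\lambda$.
\item[3.] The system $\partial_j\T=\cD_j\T$ has a holomorphic, invertible, block-diagonal solution for which $J=\T^{-1}A^{\bd}\T$ is a constant Jordan matrix.
\item[4.] Take any such $\T$ and any frame at $\lambda^0$ with leading term $\T(\lambda^0)$. Its extension by \eqref{pf} is, at every $\lambda$, a frame with leading term $\T(\lambda)$ and the same essential monodromy data. Hence \eqref{sys} is strongly isomonodromic. If there are no partial resonances, every canonical solution with leading term $\T$ solves \eqref{pf}.
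\end{itemize}
\end{theorem}
\end{shaded}

\begin{corollary}\label{cor}
System \eqref{sys} is strongly isomonodromic if and only if \eqref{de} holds for some holomorphic block-diagonal $\cD_j$ satisfying \eqref{flat}. For any prescribed value $A(\lambda^0)$, there is a strong isomonodromy deformation near $\lambda^0$ with constant $\T$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
The matrices $\partial_j\T\cdot\T^{-1}$ satisfy \eqref{flat}, so the two theorems give the equivalence. For the second claim, solve \eqref{de} near $\lambda^0$ with all $\cD_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
1. On the space of pairs $(\lambda,A)$, let $\nabla_j$ be the vector field with $\nabla_j\lambda_i=\delta_{ij}$ and $\nabla_jA=[\tw_j,A]$. Put
\[
\Theta=\nabla_i\tw_j-\nabla_j\tw_i-[\tw_i,\tw_j].
\]
The Jacobi identity gives $(\nabla_i\nabla_j-\nabla_j\nabla_i)A=[\Theta,A]$, so it suffices to prove $\Theta=0$. Apply $\nabla_i$ to the first identity in \eqref{comm}. With $Q:=[E_i,\tw_j]=[E_j,\tw_i]$, we get
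\[
[\Lambda,\nabla_i\tw_j]=\bigl[E_j,[\tw_i,A]\bigr]-Q=\bigl[\tw_i,[\Lambda,\tw_j]\bigr]+[Q,A]-Q .
\]
Exchange $i$ and $j$ and subtract. The terms in $Q$ cancel, leaving $[\Lambda,\Theta]=0$. Thus $\Theta=\Theta^{\bd}$, which vanishes by \eqref{bdzero} and \eqref{flat}.

\vskip 0.2cm
2. Along a solution $A$, the equations \eqref{de} and $\Theta=0$ are exactly \eqref{int}. By \eqref{Phi}, extending a Levelt solution replaces $H^{(0)}$ by $\Phi H^{(0)}$, which is again entire and invertible.

\vskip 0.2cm
3. By \eqref{flat}, we can solve $\partial_j\T=\cD_j\T$ block by block, starting from a block-diagonal $\T(\lambda^0)$ that brings $A^{\bd}(\lambda^0)$ to Jordan form. By \eqref{de} and \eqref{bdzero}, $\partial_jA^{\bd}=[\cD_j,A^{\bd}]$. Hence $\T^{-1}A^{\bd}\T$ is constant.

\vskip 0.2cm
4. Let $(D,L,\widehat H)$ be the chosen formal solution at $\lambda^0$. The matrices $D$, $L$ and $B(z)$ are kept fixed. Let $Y$ be the extension of $Y_\nu(z,\lambda^0)$ by \eqref{pf}, and define $H$ on $\cR\times\DD$ by $Y=Hz^Dz^Le^{\Lambda z}$. We follow $H$ along a segment $\lambda(t)=\lambda^0+tv$, $0\le t\le1$, that ends at an arbitrary point of $\DD$.

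\vskip 0.2cm
\noindent{\bf Step 1: the transport equation.} The operator $\sigma=\sum_jv_j\sigma_j$ multiplies the block $[a,b]$ by $c_{ab}(t)=\sum_jv_jc^j_{ab}$. Put $\Gamma=\sum_jv_j\tw_j=\sigma A+\dot\T\T^{-1}$, where the dot denotes $d/dt$. By \eqref{pf}, $H$ satisfies both \eqref{Hz} and
\[
\partial_tH=z\sum_jv_j[E_j,H]+\Gamma H .
\]
Apply $\sigma$ to \eqref{Hz} and subtract. By \eqref{key} the commutators cancel:
\begin{equation}\label{tr}
\partial_tH-\sigma(z\partial_zH)=\cM H,\qquad \cM X:=\Gamma X-\sigma(AX-XB).
\end{equation}
By (E2), the linear operator $\cM=\sum_{l\ge0}\cM_l(t)z^{-l}$ is a polynomial in $1/z$.

A formal series $\widehat H(t)=\sum_kH_k(t)z^{-k}$ satisfies \eqref{tr} if and only if
\begin{equation}\label{ode}
\dot H_k+k\,\sigma H_k=\sum_{l=0}^k\cM_lH_{k-l},\qquad k\geq0 .
\end{equation}
Solve these linear equations successively on $[0,1]$, with $\widehat H(0)=\widehat H$. The result does not depend on $\nu$. Since $\T$ and $J$ are block-diagonal, $\sigma(A\T-\T J)=(\sigma A)\T$. Thus $\cM_0\T=\dot\T$, and by uniqueness $H_0(t)=\T(\lambda(t))$.

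\vskip 0.2cm
\noindent{\bf Step 2: the estimate.} Choose $c>0$ bounding all the $|c_{ab}(t)|$, and divide $[0,1]$ into equal intervals of length $h<\varepsilon/c$. Let $[t_0,t_1]$ be one of them, and suppose that $H\sim\widehat H(t_0)$ in $\cS_\nu$ at $t=t_0$. We shall prove the same at $t_1$.

Fix $N\ge1$. Regard $U=H-\sum_{k<N}H_kz^{-k}$ as a function of $w=\log z$ and $t$. By \eqref{tr} and \eqref{ode}, there is a constant $C$ such that
\begin{equation}\label{ineq}
\|\partial_tU-\sigma\,\partial_wU\|\le C\bigl(\|U\|+|z|^{-N}\bigr)\qquad\text{for } |z|\ge1,\ 0\le t\le1 .
\end{equation}
Given $z_*=e^{w_*}$ with $|z_*|\ge e^{\varepsilon}$, consider the cone $|w-w_*|\le c(t_1-t)$, $t_0\le t\le t_1$, and the continuous function
\[
m(t)=\max\bigl\{\|U(w,t)\|:\ |w-w_*|\le c(t_1-t)\bigr\}.
\]
If $(w,t)$ is in the cone, so is the curve
\[
r\longmapsto\Bigl(w+\int_r^tc_{ab}(r')\,dr',\ r\Bigr),\qquad t_0\le r\le t .
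\]
The derivative of $U_{[a,b]}$ along this curve is the block $[a,b]$ of $\partial_tU-\sigma\partial_wU$. Integrating each block along its own curve and using \eqref{ineq}, we find
\[
m(t)\le m(t_0)+Ce^{N\varepsilon}|z_*|^{-N}+C\int_{t_0}^tm(r)\,dr .
\]
Gronwall's inequality gives
\[
\|U(w_*,t_1)\|=m(t_1)\le e^{C}\bigl(m(t_0)+Ce^{N\varepsilon}|z_*|^{-N}\bigr).
\]
Let $\cS'_\nu$ be $\cS_\nu$ narrowed by the angle $ch$ on each side. It still contains $\Pi_\nu$. As $z_*\to\infty$ in a closed subsector of $\cS'_\nu$, the base of the cone stays in a closed subsector of $\cS_\nu$, so $m(t_0)=O(|z_*|^{-N})$. Since $N$ is arbitrary, $H\sim\widehat H(t_1)$ in $\cS'_\nu$ at $t=t_1$.

\vskip 0.2cm
\noindent{\bf Step 3: conclusion.} An asymptotic expansion in an open sector can be differentiated term by term, so $\widehat H(t_1)$ solves \eqref{Hz}. Thus $(D,L,\widehat H(t_1))$ is a formal solution at $\lambda(t_1)$, with leading term $\T(\lambda(t_1))$. By Lemma \ref{uniq}a), $Y$ is its $\nu$-th canonical solution. The expansion therefore holds in the whole of $\cS_\nu$, as was to be shown. After finitely many intervals we reach $t=1$.

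Together with point 2, this proves that the extended solutions form a frame at every $\lambda$, with leading term $\T(\lambda)$ and unchanged exponents. By \eqref{Phi}, $Y^{(0)}$ is holomorphic, and $C_0$ and the $\mathbb S_\nu$ are unchanged. Without partial resonances, Lemma \ref{uniq}b) shows that there are no other canonical solutions with leading term $\T$.
\end{proof}

\begin{remark}
The coefficients of \eqref{ode} are holomorphic in $v$, so the formal solution constructed above has coefficients holomorphic on $\DD$. With partial resonances there are other holomorphic choices, and these need not solve \eqref{pf}. For example, let $n=2$, $s=1$, $A=J=\diag(1,0)$ and $\T=I$, and let $e_{ik}$ denote the matrix units. Then
\[
z^Je^{\Lambda z}(I+\lambda_1e_{21})=(I+\lambda_1e_{21}/z)\,z^Je^{\Lambda z}
\]
is a canonical solution that does not solve \eqref{pf}. So non-resonance cannot be dropped from the last sentence of point 4, although strong isomonodromy does not require it.
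\end{remark}

\section{A 3-dimensional example}\label{example}

We justify Remark \ref{corr}. Let $\Lambda=\diag(\lambda_1,\lambda_1,\lambda_2)$, $J=\diag(\frac12,0,0)$ and
\[
\T=\begin{pmatrix}1&\lambda_1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
A=\T J\T^{-1}=\frac12\begin{pmatrix}1&-\lambda_1&0\\0&0&0\\0&0&0\end{pmatrix}.
\]
The holomorphic matrix
\[
Y=\T z^Je^{\Lambda z}=(\T e^{\Lambda z})\,z^J
\]
solves \eqref{sys}. The first expression shows that it is the canonical solution $Y_\nu$ for every $\nu$, and the second that it is in Levelt form. The data are
\[
D=D^{(0)}=0,\qquad L=L^{(0)}=J,\qquad C_0=\mathbb S_\nu=I .
\]
The system is therefore strongly isomonodromic, and it has no resonances. Nevertheless, $A_{[1,1]}$ is not constant.

In \cite{G}, the constancy of $A^{\bd}$ is deduced from Lemma 6.1 there, which claims that $[\T^{-1}d\T,J]=0$ and fails in this example. The proof of that lemma requires two groups of logarithmic terms to vanish separately, whereas they cancel each other. In the example, the cancellation is the identity
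\[
\partial_j(z^{A})\,z^{-A}+z^{A}\,(\partial_j\T\cdot\T^{-1})\,z^{-A}=\partial_j\T\cdot\T^{-1}.
\]

\end{document}
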